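# Fundamental Groups of Locally Symmetric Varieties for Arbitrary Lattices

Claude

*Autonomous unpublished manuscript*

The quotient $X=D/\Gamma$ of a bounded symmetric domain by a lattice is quasi-projective, and its smooth projective models $\tilde X$ all have the same fundamental group. Sankaran [S] proved that for arithmetic $\Gamma\subset\mathrm{Aut}(D)^0$ this group is a quotient of $\Gamma/\Upsilon$, with equality when $\Gamma$ is neat. Here $\Upsilon$ is generated by the elements of $\Gamma$ in the centres of the unipotent radicals belonging to rational boundary components. By [GHS], elements of finite order also die in $\pi_1(\tilde X)$. Kasparian and Sankaran [KS] gave a formula for non-uniform lattices when $D$ is irreducible. The reductive Borel–Serre and Satake compactifications are treated in [JMSS], where a parallel with the congruence subgroup problem is pointed out. For irreducible non-uniform lattices of higher rank $\pi_1(\tilde X)$ is finite, by Margulis's normal subgroup theorem, and every finite group occurs for some Siegel modular variety ([HS], II.3).

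We first remove every hypothesis from the theorem of [S]. For any $D$ and any lattice $\Gamma\subset\mathrm{Aut}(D)$, Theorem 1.4 gives
$$\pi_1(\tilde X)\cong\Gamma\big/\big\langle\gamma\in\Gamma\mid(\mathrm{Ad}\,\gamma^n-1)^3=0\text{ for some }n\ge1\big\rangle .$$
For irreducible $D$ this is close to the formula of [KS]. It also corrects that formula, which as stated omits some torsion elements (Proposition 3.1).

Such a presentation does not say how large the group is. In higher rank we compute $\Gamma/\Upsilon$ from the level subgroup (Theorem 2.1). We then prove that, as $\Gamma$ runs through the finite-index subgroups of an irreducible non-uniform lattice,
$$|\pi_1(\tilde X)|\ll_\varepsilon\mathrm{vol}(X)^{\alpha+\varepsilon},$$
with an explicit $\alpha$ bounded by an absolute constant (Theorem 2.6 and Corollary 2.7). For symplectic, hermitian or quadratic forms in $m$ variables, $\alpha\le3+O(1/m)$. Comparing level with index, as in [L], would give only an exponent growing with the group. No absolute exponent below $2$ is possible (Theorem 3.2). We have not determined the best exponent.

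## 1. Unipotent elements and torsion

Let $\Gamma\subset\mathrm{Aut}(D)$ be any lattice, and put $G=\mathrm{Aut}(D)^0$ and $\mathfrak g=\mathrm{Lie}\,G$. By [Ma], $\Gamma$ has a normal subgroup $\Gamma_1$ of finite index which is a product of neat irreducible lattices, each either arithmetic or acting on a ball. By [SC] and [Mo], $X_1=D/\Gamma_1$ has a smooth projective toroidal compactification $\bar X_1$.

For a rational boundary component $F$, let $U(F)$ be the centre of the unipotent radical of its normaliser. Let $\mathfrak u(F)$ be its Lie algebra, $C(F)\subset\mathfrak u(F)$ the usual open cone, and $U(F)_{\mathbb Z}=U(F)\cap\Gamma_1$. We allow $F=D$, when $C(F)=\{0\}$. We use the following facts from [SC], Chapter III.

(a) $\mathfrak u(F)$ is the top piece of a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$.

(b) The partial compactifications $\overline{D/U(F)_{\mathbb Z}}$ map to $\bar X_1$ by local isomorphisms, and cover it.

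(c) If $N\in C(F)$ and $\mathrm{Im}\,\tau>0$, then $\exp(\tau N)$ maps $D$ into $D$. If also $\exp N\in U(F)_{\mathbb Z}$, then $\exp(\tau N)x$ has a limit in $\overline{D/U(F)_{\mathbb Z}}$ as $\mathrm{Im}\,\tau\to\infty$ and $x\to x_0\in D$. This is the limit along a one-parameter subgroup in a torus embedding.

Let $D^\circ\subset D$ be the set of points with trivial stabiliser in $\Gamma$, and put $X^\circ=D^\circ/\Gamma$. Choose $\tilde X$ to contain $X^\circ$ as the complement of a normal crossings divisor. Call $\gamma\in\Gamma$ a *local monodromy* if there is a holomorphic map
$$f:\{\mathrm{Im}\,\tau>T\}\to D^\circ,\qquad f(\tau+1)=\gamma f(\tau),$$
such that the induced punctured disc in $X^\circ$ extends to a disc in $\tilde X$. Call $\gamma$ *slow* if $(\mathrm{Ad}\,\gamma^n-1)^3=0$ for some $n\ge1$.

**Lemma 1.1.** *$\pi_1(\tilde X)$ is the quotient of $\Gamma$ by the subgroup generated by the local monodromies.*

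*Proof:* The map $\pi_1(X^\circ)\to\pi_1(\tilde X)$ is onto. Its kernel is normally generated by the boundaries of the holomorphic discs in $\tilde X$ which lie in $X^\circ$ away from their centres. The covering $D^\circ\to X^\circ$ gives a surjection $\pi_1(X^\circ)\to\Gamma$, which takes these loops to the local monodromies.

The kernel of this surjection is $\pi_1(D^\circ)$. As $D$ is simply connected, it is normally generated by the boundaries of small discs transverse to the divisorial part of $D\setminus D^\circ$. These give discs in $X$, which lift to $\tilde X$. So $\pi_1(D^\circ)$ dies in $\pi_1(\tilde X)$. ∎

**Lemma 1.2.** *Suppose $\gamma\in\Gamma$ and $\gamma^n=\exp N\in\Gamma_1$, with $(\mathrm{ad}\,N)^3=0$. Then there is a rational boundary component $F$ with $N\in\mathfrak u(F)$ and $\gamma F=F$.*

*Proof:* Consider a simple factor of $\mathfrak g$ in which $N$ has a nonzero component. Complete that component to an $\mathfrak{sl}_2$-triple with neutral element $H$. The eigenvalues of $\mathrm{ad}\,H$ are integers, and the largest is $2$.

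The restricted root system has type $C_r$ or $BC_r$, so it contains the roots $2e_i$ and $e_i\pm e_j$. After conjugation, $H=(h_1,\dots,h_r)$ with $h_1\ge\dots\ge h_r\ge0$. Then $h_1=1$ and $h_1+h_i\in\mathbb Z$, so $H=(1,\dots,1,0,\dots,0)$. Its grading is therefore the one attached to a standard boundary component.

Taking the product over all factors, we find that the weight filtration of $\mathrm{ad}\,N$ is the filtration attached to a boundary component $F$, and $N\in\mathfrak u(F)$. Since $\gamma$ fixes $N$, it preserves this filtration and hence $F$. On an arithmetic factor of $\Gamma_1$ the filtration is rational, because $N$ is. On a ball factor where $N\ne0$, the component is a parabolic fixed point, hence a cusp. So $F$ is rational. ∎

**Lemma 1.3.** *Suppose $\gamma=s\exp N\in\Gamma$, where $s\in\mathrm{Aut}(D)$ has finite order and $N\in C(F)$ is rational and fixed by $s$. Then $\gamma$ is a local monodromy.*

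*Proof:* Choose $n$ with $s^n=1$ and $\exp(nN)\in U(F)_{\mathbb Z}$. In suitable Harish-Chandra coordinates centred at a fixed point of $s$, we have $s=\mathrm{diag}(e^{2\pi ia_j/n})$ with integers $a_j>0$. For $z$ in a small polydisc and $\mathrm{Im}\,\tau>0$, put
$$f(\tau)=\exp(\tau N)\cdot\big(z_je^{2\pi ia_j\tau/n}\big)_j .$$
Then $f(\tau+1)=\gamma f(\tau)$. As $z$ varies, $f(i)$ fills an open set, so we may suppose $f(i)\in D^\circ$.

With $t=e^{2\pi i\tau/n}$ as coordinate, $f$ induces a punctured disc in $X_1$, which extends to $\bar X_1$ by (c). It meets the Zariski-open preimage of $X^\circ$, so it lies in that set for small $t\neq0$. Its composite with the rational map $\bar X_1\dashrightarrow\tilde X$ extends over $t=0$. The same therefore holds in the coordinate $t^n$. ∎

**Theorem 1.4.** *Let $D$ be any bounded symmetric domain and $\Gamma\subset\mathrm{Aut}(D)$ any lattice. Then $\pi_1(\tilde X)\cong\Gamma/\Lambda$, where $\Lambda$ is generated by the slow elements of $\Gamma$.*

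*Proof:* Let $\gamma$ be a local monodromy, and choose $n$ with $\gamma^n\in\Gamma_1$. The $n$-fold cover of its punctured disc lifts to $X_1$. The lift extends to a disc in $\bar X_1$, because $X_1\to X$ is a finite algebraic map. By (b), $\gamma^n$ is conjugate into some $U(F)_{\mathbb Z}$. By (a), $\gamma$ is slow.

Conversely, let $\gamma$ be slow, and take $n$, $N$ and $F$ as in Lemma 1.2. Then $s=\gamma\exp(-N/n)$ fixes $N$, and $s^n=1$. It acts on $\mathfrak u(F)$ as $\gamma$ does, so it preserves $C(F)$ and the integral lattice. Summing the orbit of an integral point gives an integral $c\in C(F)$ fixed by $s$.

For large $m$ we have $N/n+mc\in C(F)$. By Lemma 1.3, both $\exp(mc)$ and $\gamma\exp(mc)=s\exp(N/n+mc)$ are local monodromies. So $\gamma$ lies in the group they generate, and Lemma 1.1 finishes the proof. ∎

By (a) we always have $\Upsilon\subset\Lambda$. If $\Gamma\subset G$ is neat, then $s=1$ in the proof above, so $\Lambda=\Upsilon$. This recovers Corollary 1.6 and Theorem 2.1 of [S].

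## 2. Arithmetic groups of higher rank

In this section $D$ has rank at least $2$, and our lattices meet $G$ in irreducible non-uniform lattices. By [Ma] they are arithmetic. The relevant group is $\mathbf G=\mathrm{Res}_{k/\mathbb Q}\mathbf H$, where $k$ is totally real and $\mathbf H$ is absolutely almost simple, simply connected and $k$-isotropic.

We need three published results.

- $\mathbf G(\mathbb Q)$ is dense in $\mathbf G(\mathbb A_f)$ (strong approximation, [PlR]).
- An infinite normal subgroup of an arithmetic group $\Gamma\subset\mathbf G(\mathbb Q)$ has finite index [Ma].
- The closure of $\Gamma$ in $\mathbf G(\mathbb A_f)$ is its profinite completion. Indeed the congruence kernel is central ([R], [Se]). It is then trivial by Theorems 2 and 3 and §3.5 of [PR], since the real forms of $\mathbf H$, being hermitian, are not topologically simply connected.

Call $u\in\mathbf G(\mathbb Q_p)$ a *boundary element* if it is $\mathbf G(\mathbb Q_p)$-conjugate into $U(F)(\mathbb Q_p)$ for some rational $F$. For a compact open subgroup $K\subset\mathbf G(\mathbb A_f)$, let $K_p^+$ be the closed subgroup generated by the boundary elements of $K\cap\mathbf G(\mathbb Q_p)$. Put $K^+=\prod_pK_p^+$.

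**Theorem 2.1.** *Let $\Gamma\subset\mathbf G(\mathbb Q)$ be arithmetic, with closure $K$. Then $\Gamma/\Upsilon\cong K/K^+$. Thus $\pi_1(\tilde X)$ is a quotient of $K/K^+$, and equals it if $\Gamma$ is neat.*

*Proof:* The results above give $\Gamma=K\cap\mathbf G(\mathbb Q)$ and $\Gamma/\Upsilon=K/\bar\Upsilon$. The closure of $\Gamma\cap U(F)$ is $K\cap U(F)(\mathbb A_f)$, which is the product of its $p$-parts. So $\bar\Upsilon\subset K^+$.

Conversely, let $u\in K\cap gU(F)(\mathbb Q_p)g^{-1}$. Write $g=\kappa h$ with $\kappa\in K$ and $h\in\mathbf G(\mathbb Q)$. Then $\kappa^{-1}u\kappa\in K\cap U(hF)(\mathbb A_f)\subset\bar\Upsilon$, and $\bar\Upsilon$ is normal in $K$. ∎

We now bound $K/K^+$. The difficulty is that $U(F)$ may have dimension $1$ over $k$ while $\mathbf H$ is arbitrarily large. We therefore look for boundary elements in larger abelian subgroups, defined locally.

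Let $v$ be a finite place of $k$, with ring of integers $O_v$, and normalise $|\cdot|$ so that a uniformiser has absolute value $q_v^{-1}$, where $q_v$ is the order of the residue field. A *root element* of $\mathrm{Lie}\,\mathbf H(k_v)$ is a conjugate of an element of the root space of the highest $k_v$-root. That space is central in the nilradical of a minimal parabolic, and lies in the nilradical of every proper parabolic containing it. So exponentials of root elements are boundary elements.

Suppose $\mathbf H$ is classical, and not a triality form. We use the classification over $k_v$ ([PlR], Chapters 2 and 6), counting spin groups in at most six variables as of type $A$ or $C$. Define an algebra $R$ with involution and an integer $a\ge1$ as follows.

| $\mathbf H$ over $k_v$, up to isogeny | $R$ | $a$ |
|---|---|---|
| $\mathrm{SL}_m(\Delta)$, $\Delta$ a division algebra | $\Delta\times\Delta^{\rm op}$, exchange involution | $\lfloor m/2\rfloor$ |
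| group of a skew-hermitian form of Witt index $r$ over $k_v$, a quadratic field or a quaternion division algebra | that algebra | $r$ |
| orthogonal group of Witt index $r\ge2$ | $M_2(k_v)$, adjugate involution | $\lfloor r/2\rfloor$ |

The second row includes hermitian forms, after rescaling the form and, in the quaternion case, changing the involution. In every row, each nonzero element of $R^+=\{x\in R\mid\bar x=x\}$ is invertible.

The upper right corner of the Lie algebra is an abelian subalgebra
$$B_v=\{b\in M_a(R)\mid\bar b^{\,t}=b\}.$$
In the first row this is $M_a(\Delta)$, and in the last it is the space of alternating $2a\times2a$ matrices. The group $\mathrm{GL}_a(R)$ maps to $\mathbf H^{\rm ad}(k_v)$ and acts by $b\mapsto gb\bar g^t$. The highest root space is the $(1,1)$ entry. Hence $xs\bar x^t$ is a root element whenever $s\in R^+$ and $x$ is a column of an invertible matrix.

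If $\mathbf H$ has type $E_6$ or $E_7$, or is a triality form, we simply take $B_v=\mathfrak u(F)\otimes_kk_v$ for one fixed rational $F\ne D$. In all cases put
$$\delta=\min_v\frac{\dim B_v}{\dim\mathbf H},\qquad\alpha=\frac1\delta-1 .$$

Next we fix integral structures. Fix a lattice $\Gamma_0$. Choose a compact open subgroup $\mathcal G=\prod\mathcal G_p$ such that $\Gamma_1=\mathcal G\cap\mathbf G(\mathbb Q)$ is neat and embeds in $\Gamma_0$. In the classical case choose involution-stable orders $O_R$ and put $\mathfrak b_v=B_v\cap M_a(O_R)$. Otherwise let $\mathfrak b_v$ come from an $O_k$-lattice in $\mathfrak u(F)$. Let $\mathfrak h=\prod\mathfrak h_v$ be the completion of a $\Gamma_1$-invariant $O_k$-lattice in $\mathrm{Lie}\,\mathbf H$.

For almost all $v$ we use the standard order and a hyperbolic basis of the unimodular lattice defining $\mathbf H(O_v)$. Then $\mathfrak b_v$ is a direct summand of $\mathfrak h_v$ and $\exp\mathfrak b_v\subset\mathbf H(O_v)$. We may assume $\mathfrak b=\prod\mathfrak b_v\subset\mathfrak h$. A subscript $p$ denotes the product over $v\mid p$.

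Now let $K\subset\mathcal G$ be open, of index $I$. Implied constants may depend on the data just fixed and on $\varepsilon$, but never on $K$, $p$ or $v$. Let $\mathfrak l_p$ be the $\mathbb Z_p$-span of those $x\in\mathfrak h_p$ that are logarithms of boundary elements in $K$, and put $\mathfrak l=\prod\mathfrak l_p$. Each $\mathfrak l_p$ is open, because root elements span the Lie algebra.

Let $S$ consist of a sufficiently large fixed finite set of primes, together with all $p$ for which $\mathcal G_p\not\subset K$. For large $p$ the group $\mathcal G_p$ is generated by pro-$p$ subgroups, as $\mathbf G$ is simply connected. So for large $p\in S$ some pro-$p$ subgroup is not contained in $K$. Intersecting $K$ with the product of these subgroups gives $\prod_{p\in S}p\ll I$. Therefore
$$C^{|S|}\ll I^\varepsilon\quad\text{for every fixed }C.\tag{1}$$

**Lemma 2.2.** *Given $n$, $d$ and $\theta>0$, there is $c>0$, independent of $v$, with the following property. If $f\in k_v[t_1,\dots,t_n]$ has degree at most $d$ and largest coefficient of absolute value $|f|$, then $|f(t)|\ge c|f|$ outside a subset of $\mathbb Z_p^n$ of measure at most $\theta$.*

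*Proof:* Normalise $|f|=1$. The reduction of $f$ vanishes on a proportion at most $d/p$ of $\mathbb F_p^n$, which deals with large $p$. For each remaining $v$ and each $f$, the measure of $\{t:|f(t)|<c\}$ tends to $0$ with $c$. This set is unchanged by small changes of $f$, and the set of normalised $f$ is compact. ∎

The next lemma is the main step. The idea of differentiating minors at a generic matrix goes back to Flanders [F].

**Lemma 2.3.** *We have $[\mathfrak b:\mathfrak b\cap\mathfrak l]\ll I^{1+\varepsilon}$.*

*Proof:* Let $M=\{b\in\mathfrak b\mid\exp b\in K\}=\prod M_p$. In the non-classical cases $M\subset\mathfrak l$ and $[\mathfrak b:M]\ll I$, so we may assume that $\mathbf H$ is classical. The trace pairing identifies $B_p$ with its dual. Let $W_p\supset\mathfrak b_p^*$ be the dual lattices of $M_p\subset\mathfrak b_p$. For large $p$ we have $\mathfrak b_p^*=\mathfrak b_p$.

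*Step 1: orbits are no larger than the index.* Let $L_v\subset\mathbf H(k_v)$ be the preimage of the image of $\mathrm{GL}_a(O_R)$ in $\mathbf H^{\rm ad}(k_v)$. The cokernel of $\mathbf H(k_v)\to\mathbf H^{\rm ad}(k_v)$ has bounded order, so orbits of $L_v$ and of $\mathrm{GL}_a(O_R)$ have comparable sizes.

The group $P=(\prod L_v)\exp\mathfrak b$ is a fixed compact subgroup of $\mathbf G(\mathbb A_f)$, so $[P:P\cap K]\ll I$. Its subgroup $Q=(P\cap K)\exp\mathfrak b$ preserves $M$. Hence $Q$ preserves $\Xi=\bigoplus W_p/\mathfrak b_p^*$, a group of characters of $\mathfrak b$ whose order is $[\mathfrak b:M]=[Q:P\cap K]$. So for any $\xi_p\in W_p$,
$$\prod_{p\in S}\big|L_p\xi_p\bmod\mathfrak b_p^*\big|\le[P:Q]\,|\Xi|=[P:P\cap K]\ll I.\tag{2}$$

*Step 2: a generic element.* Fix $p\in S$. For $\eta\in W_p$ and $v\mid p$, regard $\eta_v$ as a $k_v$-linear endomorphism of $R^a$. Its $j\times j$ minors are polynomials in the coordinates of $\eta$ with respect to a $\mathbb Z_p$-basis of $W_p$. Let $\mu_{v,j}$ be the largest absolute value of their coefficients. On $W_p$, these minors and their derivatives along elements of $W_p$ are bounded by $\mu_{v,j}$.

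By Lemma 2.2 there is one $\xi\in W_p$ such that, for all $v\mid p$ and all $j$, some $j\times j$ minor of $\xi_v$ is $\gg\mu_{v,j}$. We now fix $v$ and omit it from $\xi_v$, $\eta_v$ and $\mu_{v,j}$.

Let $\|\cdot\|$ be the norm on $R$ defined by the $O_v$-lattice $O_R$. For nonzero $d\in R^+$ we have $\|d^{-1}\|\ll\|d\|^{-1}$. This is clear when $R^+=k_v$, which holds for almost all $v$, and follows from compactness otherwise.

By polarisation, the hermitian form $\xi$ takes a value comparable to its largest entry on a vector $e_i$ or $e_i+e_jy$ with $y\in O_R$. Use that vector as a pivot, and repeat on its orthogonal complement. After a change of basis we get
$$\xi=\mathrm{diag}(d_1,\dots,d_a),\qquad\|d_1\|\gg\|d_2\|\gg\dots\gg\|d_a\|>0 .$$
The $d_i$ are nonzero because $W_p$ spans $B_p$, so that $\det\xi\ne0$. The change of basis lies in a fixed compact set, and in $\mathrm{GL}_a(O_R)$ for almost all $v$. It therefore alters norms, indices and orbit sizes only by bounded factors. Put $e=\dim R$, $e^+=\dim R^+$ and
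$$\Omega_v=\prod_{i=1}^a\|d_i\|^{\,e^++e(a-i)}.$$

*Step 3: the orbit of $\xi$ has size $\gg\Omega_v$.* For nonzero $d\in R^+$, the set $\{ud\bar u\mid u\in O_R^\times\}$ has measure $\gg\|d\|^{e^+}$. If $R^+=k_v$, this holds because it contains $d\,O_v^{\times2}$. At the other places it follows from compactness, since $u\mapsto ud\bar u$ is a submersion.

For lower triangular $g\in\mathrm{GL}_a(O_R)$, the first column of $g\xi\bar g^t$ is $(g_{j1}d_1\bar g_{11})_j$. This takes $\gg\|d_1\|^{e^++e(a-1)}$ values modulo $O_R$. Once the first column of $g$ is fixed, the same count applies to the second column of $g\xi\bar g^t$ on and below the diagonal, and so on. Thus
$$|L_v\xi\bmod\mathfrak b_v^*|\gg\Omega_v.\tag{3}$$

*Step 4: the root elements in $M$ span a sublattice of index $\ll\Omega_v$ in $\mathfrak b_v$.* Fix $i$, put $l=(i-1)e$, and let $f$ be the leading $l\times l$ minor (equal to $1$ if $l=0$). By the choice of $\xi$,
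$$\mu_l\ll|f(\xi)|,\qquad\mu_{l+1}\ll|f(\xi)|\,\|d_i\|.$$
Border this minor by one more row and column, and write $*$ for the position where they cross. At $\xi$, the derivative of the bordered minor along $\eta\in W_p$ is
$$f(\xi)\,\eta_*+(\partial_\eta f)(\xi)\,\xi_* .$$
This is $\ll\mu_{l+1}$, while $|(\partial_\eta f)(\xi)|\ll\mu_l$ and $|\xi_*|\ll\|d_i\|$. So $|\eta_*|\ll\|d_i\|$. We have shown that
$$\|\eta_{ij}\|\ll\|d_{\min(i,j)}\|\qquad\text{for all }\eta\in W_p .$$

By duality, $M_p$ contains every $b\in B_v$ with $\|b_{ij}\|\le c\,\|d_{\min(i,j)}\|^{-1}$, for a constant $c>0$. Norms are powers of $q_v$, so we can take $c=1$ for large $p$.

In particular $M_p$ contains the root elements $e_ise_i^t$ for $s\in R^+$ with $\|s\|\le c\|d_i\|^{-1}$. For a suitable $\lambda_i\in k_v$ with $|\lambda_i|\asymp\|d_i\|^{-1}$, it also contains the root elements $x\lambda_i\bar x^t$, where $x=e_i+e_jy$, $j>i$ and $y\in O_R$. The first family supplies the diagonal entries, and the second supplies $\lambda_iO_R$ in position $(j,i)$. Hence
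$$[\mathfrak b_v:\mathfrak b_v\cap\mathfrak l]\ll\Omega_v.\tag{4}$$

For $p\notin S$ the same two families, with $\|s\|\le1$ and $\lambda_i=1$, show that $\mathfrak b_p\subset\mathfrak l_p$. Now multiply (4) over the places above $S$, and apply (3), (2) and (1). ∎

The following lemma uses the familiar argument by which a canonical destabilising subobject is shown to be invariant.

**Lemma 2.4.** *The subgroup $\mathfrak l$ is open in $\mathfrak h$, and $[\mathfrak h:\mathfrak l]^\delta\ll\max_{g\in\mathcal G}[g\mathfrak b:g\mathfrak b\cap\mathfrak l]$, where $\mathcal G$ acts by $\mathrm{Ad}$.*

*Proof:* By Borel density and Burnside's theorem, $\mathrm{Ad}\,\Gamma_1$ spans an order in $\mathrm{End}_k(\mathrm{Lie}\,\mathbf H)$. So there is a fixed integer $m_0\geq1$ such that every $\mathcal G$-invariant open subgroup $\mathfrak m\subset\mathfrak h$ satisfies
$$m_0\mathfrak a\mathfrak h\subset\mathfrak m\subset\mathfrak a\mathfrak h\tag{5}$$
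for some ideal $\mathfrak a\subset O_k$. The same holds locally at $p$. For $p\notin S$ the lattice $\mathfrak l_p$ is invariant and contains $\mathfrak b_p$, so it equals $\mathfrak h_p$. Thus $\mathfrak l\supset N\mathfrak h$ for some integer $N\geq1$.

On the finite set of subgroups $\mathfrak m$ between $N\mathfrak h$ and $\mathfrak h$, define
$$\phi(\mathfrak m)=\int_{\mathcal G}\log[g\mathfrak b:g\mathfrak b\cap\mathfrak m]\,dg-\delta\log[\mathfrak h:\mathfrak m],$$
where $dg$ has total mass $1$. Since $g\mathfrak b\cap(\mathfrak m+\mathfrak m')$ contains $(g\mathfrak b\cap\mathfrak m)+(g\mathfrak b\cap\mathfrak m')$, we have
$$\phi(\mathfrak m\cap\mathfrak m')+\phi(\mathfrak m+\mathfrak m')\le\phi(\mathfrak m)+\phi(\mathfrak m').$$
So the minimisers of $\phi$ are closed under intersection. The smallest one, $\mathfrak m$, is therefore $\mathcal G$-invariant.

By (5), $[\mathfrak h:\mathfrak m]\ll\mathrm N(\mathfrak a)^{\dim\mathbf H}$. Since $\mathfrak b_v$ is a direct summand for almost all $v$, we also have $[g\mathfrak b:g\mathfrak b\cap\mathfrak m]\gg\mathrm N(\mathfrak a)^{\delta\dim\mathbf H}$. So $\phi(\mathfrak l)\ge\phi(\mathfrak m)$ is bounded below by a constant independent of $N$. ∎

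**Lemma 2.5.** *We have $[\mathcal G:K^+]\ll I^\varepsilon[\mathfrak h:\mathfrak l]$.*

*Proof:* By Nakayama's lemma, $\mathfrak l_p$ has a basis $x_1,\dots,x_n$ consisting of logarithms of boundary elements in $K$, where $n=\dim\mathbf G$. The map
$$\Phi:\mathbb Z_p^n\to K_p^+,\qquad t\mapsto\exp(t_1x_1)\cdots\exp(t_nx_n),$$
is polynomial of bounded degree. So is its Jacobian $J$ with respect to the invariant volume form normalised by $\mathfrak h_p$, and $|J(0)|=[\mathfrak h_p:\mathfrak l_p]^{-1}$.

By Bézout's theorem each fibre of $\Phi$ has boundedly many points where $J\ne0$. Changing variables and using Lemma 2.2 over $\mathbb Q_p$,
$$\mathrm{vol}(K_p^+)\gg\int_{\mathbb Z_p^n}|J(t)|\,dt\gg|J(0)|.$$
For large $p$, $\mathrm{vol}(\mathcal G_p)=p^{-n}|\mathbf G(\mathbb F_p)|$, which is bounded. So $[\mathcal G_p:K_p^+]\ll[\mathfrak h_p:\mathfrak l_p]$ for all $p$.

For $p\notin S$ the index $[\mathcal G_p:K_p^+]$ is therefore bounded by a fixed constant, which we may assume is less than $p$. As $\mathcal G_p$ is generated by pro-$p$ subgroups, the index is $1$. Multiply over $p\in S$ and use (1). ∎

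**Theorem 2.6.** *Let $\Gamma_0\subset\mathrm{Aut}(D)$ be an irreducible non-uniform lattice, with $D$ of rank at least $2$, and let $\varepsilon>0$. There is a constant $C=C(\Gamma_0,\varepsilon)$ such that every finite-index subgroup $\Gamma\subset\Gamma_0$ satisfies*
$$|\pi_1(\tilde X)|\le C\,\mathrm{vol}(X)^{\alpha+\varepsilon}.$$

*Proof:* Let $K$ be the closure of $\Gamma\cap\Gamma_1$. Then $I\le[\Gamma_0:\Gamma]\ll\mathrm{vol}(X)$. By Theorems 1.4 and 2.1,
$$|\pi_1(\tilde X)|\le[\Gamma_0:\Gamma_1]\,[K:K^+].$$
Apply Lemma 2.3 to each conjugate $g^{-1}Kg$ with $g\in\mathcal G$. Lemmas 2.4 and 2.5 then give $[\mathcal G:K^+]\ll I^{1/\delta+\varepsilon}$, after adjusting $\varepsilon$. Divide by $[\mathcal G:K]=I$. ∎

**Corollary 2.7.** *In all cases $\alpha\le132$. For Siegel and Hilbert–Siegel modular varieties of genus $g$, $\alpha=3-2/(g+1)$. For the groups of hermitian forms over CM fields, or of quadratic forms, in $m$ variables, $\alpha\le3+O(1/m)$.*

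*Proof:* For $\mathrm{SL}_m(\Delta)$ the ratio $\dim\mathbf H/\dim B_v$ is at most $m^2/a^2$. For $\mathrm{Sp}_{2g}$ it is $(4g+2)/(g+1)$.

Over $k_v$, anisotropic forms have dimension at most $2$ in the hermitian case, $4$ in the quadratic case, and $1$ or $3$ in the two quaternionic cases. So the ratio is at most $(2a+2)^2/a^2$ for unitary groups, and at most $(4a+3)/a$ for quaternionic groups of type $C$. In types $B$ and $D$ it is at most $(2a+3)(4a+5)/(2a^2-a)$.

All these bounds are at most $45$, and are $4+O(1/a)$. In the non-classical cases $1/\delta\le\dim\mathbf H\le133$. ∎

## 3. Examples

In Theorem 4.3 of [KS] (arXiv version), the kernel of $\Gamma\to\pi_1(\tilde X)$ is stated to be generated by certain elements of maximal rational parabolic subgroups. The first example shows that other elements may be needed.

**Proposition 3.1.** *Let $\gamma\in\mathrm{Sp}(4,\mathbb Z)$ have order $5$, and let $\Gamma=\langle\gamma\rangle\Gamma(3)$. Then $\tilde X$ is simply connected. However, the elements of $\Gamma$ lying in proper rational parabolic subgroups generate a subgroup of index $5$.*

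*Proof:* The principal congruence subgroup $\Gamma(3)$ is generated by symplectic transvections [Me]. These and $\gamma$ are slow, so $\Lambda=\Gamma$.

An element of $\Gamma\setminus\Gamma(3)$ has characteristic polynomial congruent to $x^4+x^3+x^2+x+1$, which is irreducible modulo $3$. It therefore preserves no nonzero proper rational subspace. So the subgroup in question is $\Gamma(3)$. ∎

The second example limits how far Theorem 2.6 can be improved.

**Theorem 3.2.** *Let $r\ge2$, and let $D$ be the product of two balls of dimension $2r-1$. There is an irreducible non-uniform lattice with neat subgroups of arbitrarily large finite index for which*
$$|\pi_1(\tilde X)|\gg\mathrm{vol}(X)^{2-1/r^2}.$$

*Proof:* Let $k$ be real quadratic and $E/k$ a CM extension. Let $\mathbf H=\mathrm{SU}(h)$, where $h=\langle1,\dots,1,-1\rangle$ has $2r$ variables. The form has Witt index $1$, so each $U(F)$ consists of transvections. Choose $\mathcal G$ with $\mathcal G\cap\mathbf G(\mathbb Q)$ neat.

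Let $v$ be a place inert in $E$, with residue field $\mathbb F_q$ and $q$ large. Then $\mathcal G$ maps onto the special unitary group of $\mathbb F_{q^2}^{2r}$. Let $K$ be the preimage of the stabiliser of a totally isotropic subspace $V$ of dimension $r$, and put $\Gamma=K\cap\mathbf G(\mathbb Q)$. Then
$$\mathrm{vol}(X)\asymp[\mathcal G:K]=\prod_{i=1}^r(q^{2i-1}+1)\asymp q^{r^2}.$$

A boundary element of $K$ reduces at $v$ to a map $x\mapsto x+\lambda h(x,w)w$ preserving $V$. If it moved some $x\in V$, we would have $w\in V$, so $h(x,w)=0$, a contradiction. Hence $K^+$ acts trivially on $V$.

By Theorem 2.1, $\pi_1(\tilde X)$ therefore maps onto the image of $K$ in $\mathrm{GL}(V)$. That image is $\{g\in\mathrm{GL}_r(\mathbb F_{q^2})\mid\det g\in\mathbb F_q\}$, which has order $\asymp q^{2r^2-1}$. ∎

*Remark.* For these varieties the best exponent lies between $2-1/r^2$ and $3+O(1/r)$. We do not know whether the exponent $2$ suffices in every case.
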